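\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\newtheorem{rem}[coro]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ccom}{(\mathsf{C^{com}})}
\newcommand{\Cpow}{(\mathsf{C^{pow}})}
\newcommand{\Cgen}{(\mathsf{C^{gen}})}
\newcommand{\Clip}{(\mathsf{C^{lip}})}

\title{Lipschitz regularity for anisotropic functionals\\ up to the Lavrentiev threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that bounded minimizers of anisotropic functionals with H\"older continuous coefficients are locally Lipschitz. For the integrand $\sum_i|\xi_i|^{p_i}+a_i(x)|\xi_i|^{q_i}$ with $a_i\in C^{0,\alpha}$ it suffices that $q_i<p_i+\alpha$. The exponents $p_i>1$ are arbitrary and unrelated to each other. Apart from its endpoint, this is the whole range in which Borowski, Chlebicka and Miasojedow excluded Lavrentiev's gap, and $\alpha$ cannot be replaced by a larger number. Variable exponents, Orlicz phases and non-orthogonal directions are covered too.
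\end{abstract}

\section{Introduction}

This paper concerns the regularity of scalar minimizers of
\begin{equation}\label{F}
\cF[u]:=\int_\Omega M(x,\nabla u)\,dx,\qquad M(x,\xi)=\sum_{j=1}^N M_j(x,|\xi_j|),\qquad \xi_j:=P_j\xi .
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, and $P_1,\dots,P_N$ are nonzero orthogonal projections whose ranges span $\R^n$. The ranges need not be orthogonal or independent. The choice $N=1$ is the isotropic case, and the projections onto the coordinate axes give the orthotropic one. Each $M_j:\Omega\times[0,\infty)\to[0,\infty)$ is continuous, and $M_j(x,\cdot)$ belongs to $C^1([0,\infty))\cap C^2((0,\infty))$. With primes denoting derivatives in $t$, we assume for $x\in\Omega$ and $t>0$ that
\begin{equation}\label{index}
M_j(x,0)=0,\qquad \frac1L\le M_j(x,1)\le L,\qquad M_j'(x,t)>0,\qquad p-1\le\frac{tM_j''(x,t)}{M_j'(x,t)}\le q-1 .
\end{equation}
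The constants $1<p\le2\le q$ and $L\ge1$ are arbitrary. In particular, we impose no bound on $q/p$.

The absence of Lavrentiev's gap is the first step of a regularity theory, because it lets one pass from regularized problems to the true minimizer. Borowski, Chlebicka and Miasojedow~\cite{BCM} made this step for anisotropic integrands, under balance conditions which treat each direction separately. For isotropic integrands, conditions of the same kind are known to give regularity of bounded minimizers. This was proved by Colombo and Mingione~\cite{CM} for the double phase functional with $q\le p+\alpha$, and extended in~\cite{BaCM,HO23,HO26}. We ask whether the same happens for anisotropic integrands.

The available theory does not answer this question. The nonuniformly elliptic Schauder theory of De Filippis and Mingione~\cite{DM1,DM2} needs the largest growth exponent to be close to the smallest one. It also excludes ellipticity that degenerates on hyperplanes. For the autonomous integrand $\sum_i|\xi_i|^{p_i}$, bounded minimizers are Lipschitz if all $p_i\ge2$, by Bousquet and Brasco~\cite{BB}, or if all $p_i\le2$, by Bousquet, Brasco and Leone~\cite{BBL}. See also~\cite{BBLV,LOS,Lie,UU}, and the preprints~\cite{pre1,pre2} on continuity of the gradient for degenerate orthotropic equations. The non-autonomous results of~\cite{CPR,GR,Rus} use weakly differentiable coefficients. Closest to our problem is the work of Almi, Leone and Manzo~\cite{ALM} on the orthotropic double phase functional with the same exponents in all directions. They obtain higher integrability for a H\"older weight, and Lipschitz bounds for a Sobolev weight. We know of no Lipschitz estimate that allows both H\"older coefficients and unrelated exponents in different directions.

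We prove such an estimate. Put $M_j^-(t):=\inf_{x\in\Omega}M_j(x,t)$. We assume one of the following two conditions, in which $x,y\in\Omega$, $t\ge0$ and $j$ are arbitrary.

\begin{description}
\item[Condition $\Ccom$ (common H\"older exponent).] There are $0\le\delta<\alpha\le1$ such that
\[
|M_j(x,t)-M_j(y,t)|\le L|x-y|^\alpha\big(1+t^\delta M_j^-(t)\big).
\]
\item[Condition $\Cpow$ (power growth).] There are $1<p_j\le q_j$ and $\alpha_j\in(0,1]$ such that $M_j^-(t)\ge t^{p_j}/L$ for $t\ge1$ and
\[
|M_j(x,t)-M_j(y,t)|\le L|x-y|^{\alpha_j}(1+t^{q_j}).
\]
Moreover, there are numbers $\sigma_j>0$ with
\begin{equation}\label{coupling}
\sigma_iq_i<\sigma_k(p_k+\alpha_i)\qquad\text{for all } i,k .
\end{equation}
\end{description}
Condition $\Ccom$ is a quantitative form of the balance condition of~\cite{BCM}. Like that condition, it never compares two different functions $M_i$ and $M_k$.

\medskip\noindent{\bf Main model.} The main model of~\cite{BCM} is
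\begin{equation}\label{model}
H(x,\xi)=\sum_{i=1}^n\big(|\xi_i|^{p_i}+a_i(x)|\xi_i|^{q_i}\big),\qquad 1<p_i\le q_i,\qquad 0\le a_i\in C^{0,\alpha_i}(\Omega).
\end{equation}
It is shown there that no gap occurs when $q_i\le p_i+\alpha_i$ for all $i$. We show that its bounded minimizers are locally Lipschitz when
\begin{equation}\label{range}
q_i<p_i+\alpha_i\qquad\text{and}\qquad (p_i-p_k)(\alpha_i-\alpha_k)\ge0\qquad\text{for all } i,k .
\end{equation}
The second requirement holds automatically if the $\alpha_i$ coincide, or if the $p_i$ do. Singular directions ($p_i<2$) and degenerate ones ($p_i>2$) may be present together. For every $\ve>0$ the conclusion fails if $q_i<p_i+\alpha_i+\ve$ is allowed; see Proposition~\ref{prop:sharp}.

\medskip\noindent{\bf Lipschitz regularity.} A function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $M(\cdot,\nabla u)\in L^1_{\rm loc}(\Omega)$ is a \emph{local minimizer} if $\int_BM(x,\nabla u)\,dx\le\int_BM(x,\nabla v)\,dx$ for every ball $B\Subset\Omega$ and every $v\in u+W^{1,1}_0(B)$.

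\begin{theo}[Lipschitz regularity]\label{theo:main}
Let $M$ be as in \eqref{F} and \eqref{index}, and let it satisfy $\Ccom$ or $\Cpow$. Then every locally bounded local minimizer $u$ of $\cF$ is locally Lipschitz. For every ball $B_{2R}\Subset\Omega$ with $R\le1$,
\begin{equation}\label{estimate}
\|\nabla u\|_{L^\infty(B_{R/2})}\le C\left(\frac{1+\|u\|_{L^\infty(B_{2R})}}{R}\right)^{\beta},
\end{equation}
where $C$ and $\beta$ depend only on $n$, the projections, and the constants in the assumptions.
\end{theo}

Boundedness cannot be dropped, by the examples of Giaquinta and Marcellini~\cite{Gia,Mar}. It follows by truncation for the Dirichlet problem with a bounded datum.

\begin{coro}\label{coro:ex}
Locally bounded local minimizers are locally Lipschitz for the following integrands. Except in (iii), the functions $c_i,a_i,p_i(\cdot),q_i(\cdot)$ belong to $C^{0,\alpha}(\Omega)$, and $a_i\ge0$.
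\begin{enumerate}
\item[(i)] (H\"older coefficients) $\sum_ic_i(x)|\xi_i|^{p_i}$ with $c_i>0$ and any $p_i>1$.
\item[(ii)] (variable exponents) $\sum_i|\xi_i|^{p_i(x)}$ with any $p_i(\cdot)>1$.
\item[(iii)] (double phase) The model \eqref{model} in the range \eqref{range}.
\item[(iv)] (variable exponent double phase) $\sum_i|\xi_i|^{p_i(x)}+a_i(x)|\xi_i|^{q_i(x)}$ with $1<p_i(x)\le q_i(x)<p_i(x)+\alpha$.
\item[(v)] (Orlicz double phase) $\sum_i\phi_i(|\xi_i|)+a_i(x)\psi_i(|\xi_i|)$, where $\phi_i,\psi_i$ satisfy \eqref{index} and $\psi_i(t)\le Lt^\delta\phi_i(t)$ for $t\ge1$ and some $0\le\delta<\alpha$.
\item[(vi)] (non-orthogonal directions) Each of the above, with $\xi_i$ replaced by $\xi\cdot e_i$ for any finite family of unit vectors $e_i$ spanning $\R^n$.
\end{enumerate}
\end{coro}

Weights that vanish to higher order permit larger gaps. Theorem~\ref{theo:lip} in Section~\ref{sec:lip} covers \eqref{model} with $a_i=d_i^{\kappa_i}$, where $d_i\ge0$ is Lipschitz and $\kappa_i\ge1$. The only restriction there is $q_i<p_i+\kappa_i$.

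\begin{rem}\rm
Two cases of \eqref{model} within the range of~\cite{BCM} are not settled here. One is the endpoint $q_i=p_i+\alpha_i$. The other is the case in which the exponents $\alpha_i$ differ and \eqref{coupling} has no solution. We do not know whether minimizers are Lipschitz in these cases.
\end{rem}

\noindent{\bf Methods of the proofs.} We neither differentiate the equation nor freeze the coefficients. Instead we show that the supremum of a difference quotient with step $h$ exceeds that with step $2h$ only by a summable amount. The excess $Z$ vanishes at one of any two points $x$ and $x+he$. It therefore satisfies a one-dimensional Poincar\'e inequality at the scale $h$, which needs ellipticity only in the direction $e$.

Anisotropy causes two difficulties. First, a translation in one direction changes the energy of all the others. We handle this by measuring slopes with a suitable family of levels $s_j(T)$. For \eqref{model} with a common $\alpha$, these equalize the quantities $s_j^{p_j+\alpha}$, and not the energies $s_j^{p_j}$. Second, with these levels the error caused by localization can be far larger than the energy of the direction under study. We absorb it by means of a second inequality, which bounds the whole energy on $\{Z>0\}$.

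Several ingredients have precedents. Testing with powers of difference quotients is familiar from fractional Moser iterations~\cite{BLS,DM2}. Localization by a penalty is usual for viscosity solutions~\cite{IL}. Exploiting boundedness through test functions that contain the solution as a factor goes back to Ladyzhenskaya and Ural'tseva, and appears for anisotropic problems in~\cite{UU,Lie,BB}. The approximation argument in Lemma~\ref{lem:nogap} is that of~\cite{BCM}, in a simple special case.

\medskip\noindent{\bf Organization.} Section~\ref{sec:prelim} collects elementary facts and a general condition containing $\Ccom$ and $\Cpow$. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proofs}. Section~\ref{sec:lip} treats weights vanishing to higher order, and Section~\ref{sec:sharp} deals with sharpness. Corollary~\ref{coro:ex} is verified in the Appendix.

\section{Preliminaries}\label{sec:prelim}

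\noindent{\bf Notation.} By \emph{data} we mean $n$, the projections, and the constants in the assumptions on $M$. Positive constants $c,C$ depend only on the data, unless we indicate otherwise. Balls denoted by $B_r,B_R$ are concentric. Since the ranges of the $P_j$ span $\R^n$, we have $|\xi|\le C\max_j|\xi_j|$, and $M(x,\cdot)$ is strictly convex.

\medskip\noindent{\bf Convex functions.} Integrating \eqref{index} gives, for $\lambda\ge1$,
\begin{equation}\label{doubling}
pM_j\le tM_j'\le qM_j,\qquad \lambda^pM_j(x,t)\le M_j(x,\lambda t)\le\lambda^qM_j(x,t).
\end{equation}
The second pair of inequalities also holds for $M_j^-$. Considering $t\ge K$ and $t<K$ separately, we get
\begin{equation}\label{young}
\frac{M_j(x,t)}{t}\le\frac{M_j(x,t)}{K}+LK^{q-1}\qquad\text{for } t>0,\ K\ge1 .
\end{equation}
The next lemma is standard; compare~\cite{DE}.

\begin{lem}\label{lem:mid}
Let $f=M_j(x,\cdot)$, let $\xi,\zeta\in\R^n$, and let $t=|\xi|+|\zeta|>0$. Then, with constants depending only on $p$ and $q$,
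\[
c\,f(t)\frac{|\xi-\zeta|^2}{t^2}\le f(|\xi|)+f(|\zeta|)-2f\big(\tfrac12|\xi+\zeta|\big)\le C f(t)\frac{|\xi-\zeta|^2}{t^2}.
\]
\end{lem}

\begin{proof}
Put $\eta_\tau=\frac12(\xi+\zeta)+\frac\tau2(\xi-\zeta)$ for $|\tau|\le1$. The eigenvalues of the Hessian of $f(|\cdot|)$ at $\eta\ne0$ are comparable to $f(|\eta|)/|\eta|^2$. So the middle expression is comparable to
\[
|\xi-\zeta|^2\int_{-1}^1(1-|\tau|)\frac{f(|\eta_\tau|)}{|\eta_\tau|^2}\,d\tau .
\]
By \eqref{doubling}, the last fraction lies between $t^{-2}f(t)(|\eta_\tau|/t)^{q-2}$ and $t^{-2}f(t)(|\eta_\tau|/t)^{p-2}$. If $|\xi-\zeta|<t/4$, then $|\eta_\tau|\ge t/4$ for all $\tau$. Otherwise the set $\{\tau:|\eta_\tau|\le\sigma t\}$ has measure at most $16\sigma$ for every $\sigma>0$. Since $p>1$, the integral is comparable to $t^{-2}f(t)$ in both cases.
\end{proof}

\noindent{\bf Continuity conditions.} The proof uses $\Ccom$ and $\Cpow$ only through the following condition.

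\begin{description}
\item[General condition $\Cgen$.] There are $\alpha_j\in(0,1]$, $b\ge1$, and functions $s_j:[1,\infty)\to[1,\infty)$ with $s_j(1)=1$ and
\begin{equation}\label{levels}
\lambda^{1/b}s_j(T)\le s_j(\lambda T)\le\lambda^bs_j(T)\qquad(\lambda,T\ge1),
\end{equation}
such that for all $i,k$, all $T\ge1$, all $x,y\in\Omega$ and all $0\le t\le s_i(T)$,
\begin{equation}\label{gen}
|M_i(x,t)-M_i(y,t)|\le L\,T^{-1/b}\big(s_k(T)|x-y|\big)^{\alpha_i}M_k^-(s_k(T)).
\end{equation}
\end{description}

We write $\alpha_0=\min_j\alpha_j$. By \eqref{levels}, each $s_j$ is an increasing bijection of $[1,\infty)$, and $T^{1/b}\le s_j(T)\le T^b$. Replacing $T$ by $2^bT$ shows that \eqref{gen} holds, with a larger $L$, for $t\le2s_i(T)$. Taking $k=i$ and $s_i(T)=\max\{1,t\}$ gives
\begin{equation}\label{diag}
|M_i(x,t)-M_i(y,t)|\le C|x-y|^{\alpha_i}\big(1+t^{\alpha_i}M_i^-(t)\big)\qquad(t\ge0).
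\end{equation}

\begin{lem}\label{lem:gen}
Each of $\Ccom$ and $\Cpow$ implies $\Cgen$, with a larger $L$.
\end{lem}

\begin{proof}
Under $\Cpow$, take $s_j(T)=T^{\sigma_j}$ and $b$ large. Then \eqref{gen} follows from \eqref{coupling}.

Under $\Ccom$, take $\alpha_j=\alpha$ and define $s_j=s_j(T)$ by $s_j^\alpha M_j^-(s_j)=TM_j^-(1)$. By \eqref{doubling}, $\lambda^{1/(q+1)}\le s_j(\lambda T)/s_j(T)\le\lambda$. For $t\le s_i$ we have
\[
1+t^\delta M_i^-(t)\le Cs_i^{\delta-\alpha}T\le CT^{-\frac{\alpha-\delta}{q+1}}s_k^\alpha M_k^-(s_k).
\]
So $b=(q+1)/(\alpha-\delta)$ works.
\end{proof}

\noindent{\bf Standard growth.} We use the following classical fact, only qualitatively; see~\cite{GG,Man} and~\cite[Chapter~8]{Giu}.

\begin{prop}\label{prop:classical}
Let $q\ge2$ and let $B$ be a ball. Let $F:B\times\R^n\to\R$ be continuous and of class $C^2$ in $\xi$, with $F(x,0)=0$ and $D_\xi F(x,0)=0$. Assume that, for some $\nu,\alpha_0>0$,
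\[
\nu(1+|\xi|)^{q-2}{\rm Id}\le D^2_\xi F(x,\xi)\le\nu^{-1}(1+|\xi|)^{q-2}{\rm Id},\qquad |F(x,\xi)-F(y,\xi)|\le\nu^{-1}|x-y|^{\alpha_0}(1+|\xi|)^q .
\]
Then every minimizer of $\int_BF(x,\nabla v)\,dx$ in a Dirichlet class of $W^{1,q}(B)$ belongs to $C^1(B)$.
\end{prop}

\section{Main proofs}\label{sec:proofs}

\subsection{The a priori estimate}

Let $M$ satisfy \eqref{index} and $\Cgen$. To allow for regularization, we add one more term. Let $P_0={\rm Id}$, and let $M_0$ be a function of $t$ alone which satisfies \eqref{index}, except for the lower bound on $M_0(1)$. Set
\[
F(x,\xi)=M_0(|\xi|)+M(x,\xi),\qquad A=D_\xi F .
\]
Note that \eqref{doubling}, \eqref{young} and Lemma~\ref{lem:mid} also hold for $j=0$.

\begin{prop}\label{prop:key}
Let $0<r<R\le1$ and $B_R\Subset\Omega$. Let $v\in C^1(\overline{B_R})$ be a weak solution of ${\rm div}\,A(x,\nabla v)=0$ in $B_R$. Put
\[
U=1+\|v\|_{L^\infty(B_R)},\qquad D=\frac{U}{R-r}.
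\]
There is a constant $C_0$, depending only on the data, with the following property. If $T\ge C_0D^{2bq}$ and $|P_j\nabla v|\le s_j(T)$ in $B_R$ for $j=1,\dots,N$, then $|P_j\nabla v|\le\frac12s_j(T)$ in $B_r$ for $j=1,\dots,N$.
\end{prop}

\begin{proof}
Fix $k\in\{1,\dots,N\}$ and a unit vector $e$ in the range of $P_k$. Put $s=s_k(T)$ and $\mu=M_k^-(s)$. We must show that $\partial_ev\le s/2$ in $B_r$. We take $C_0\ge128^b$, so that
\begin{equation}\label{large}
s_j(T)\ge T^{1/b}\ge128D\quad\text{for all } j,\qquad \mu\ge T^{1/b}/L,\qquad 1\le U\le D .
\end{equation}

\smallskip\noindent\emph{Step 0. The dyadic scheme.}
Let $B'=B_{(r+R)/2}$. Choose $\varphi\in C^1(\R^n)$ with $\frac14\le\varphi\le1$ and $|\nabla\varphi|\le2/(R-r)$, such that $\varphi=\frac14$ in $B_r$ and $\varphi=1$ outside $B'$. For $l=0,1,2,\dots$ and $x\in\overline{B'}$ define
\[
\vt_l=2^{3-l},\qquad h_l=\frac{U\vt_l}{s},\qquad w_l(x)=\frac{v(x+h_le)-v(x)}{h_ls},\qquad \Lambda_l=\sup_{B'}(w_l-\varphi)_+ .
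\]
This makes sense because $h_0\le(R-r)/16$. We have $|w_l|\le1$, since $|\partial_ev|\le s$. Also $|w_0|\le\frac14$, so $\Lambda_0=0$. For $l\ge1$ let
\[
Z_l=\big(w_l-\varphi-\Lambda_{l-1}-h_l\|\nabla\varphi\|_\infty\big)_+\quad\text{in } B',\qquad Z_l=0\quad\text{outside } B' .
\]
The function $Z_l$ is Lipschitz on $\R^n$, because $\varphi=1$ on $\partial B'$. Moreover, $0\le Z_l\le1$ and
\begin{equation}\label{recursion}
\Lambda_l\le\Lambda_{l-1}+h_l\|\nabla\varphi\|_\infty+\sup Z_l .
\end{equation}

Fix $l\ge1$ and omit this index from $\vt,h,w,Z$. Thus $\vt\le4$. We claim that
\begin{equation}\label{alternate}
Z(x)\,Z(x+he)=0\qquad\text{for all } x .
\end{equation}
If both factors were positive, we would have $x\in B'$ and
\[
w_{l-1}(x)=\frac{w(x)+w(x+he)}2>\frac{\varphi(x)+\varphi(x+he)}2+\Lambda_{l-1}+h\|\nabla\varphi\|_\infty\ge\varphi(x)+\Lambda_{l-1}.
\]
This contradicts the definition of $\Lambda_{l-1}$.

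In Steps 1--4 all integrals are taken over $\{Z>0\}$. At a point $x$ of this set we write
\[
y=x+he,\qquad \xi=\nabla v(x),\qquad \zeta=\nabla v(y),\qquad \omega=\tfrac12(\xi+\zeta),\qquad z=U\vt\,\nabla\varphi(x).
\]
Then
\begin{equation}\label{gradZ}
U\vt\,\nabla Z=\zeta-\xi-z,\qquad |z|\le2\vt D\le8D .
\end{equation}
With $t_j=|\xi_j|+|\zeta_j|$, put
\[
G=\sum_{j=0}^NM_j(x,t_j),\qquad J=\sum_{j=0}^NM_j(x,t_j)\frac{|\zeta_j-\xi_j|^2}{t_j^2},
\]
where terms with $t_j=0$ are omitted. Finally, let $d=q$, and let $m>d$ be an exponent to be fixed in Step~4 in terms of $n,q,b,d,\alpha_0$. Constants may depend on $m$, but not on $l$. We keep the separate letter $d$ because a larger value is used in Section~\ref{sec:lip}.

\smallskip\noindent\emph{Step 1. Comparison with a translate.}
We test the equations satisfied by $v$ and $v(\cdot+he)$ with $Z^{m+1}$ and subtract. By \eqref{gradZ},
\[
\int Z^m\big(A(y,\zeta)-A(x,\xi)\big)\cdot(\zeta-\xi-z)\,dx=0 .
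\]
We have $\frac12(\zeta-\xi-z)=\zeta-(\omega+\frac z2)=(\omega-\frac z2)-\xi$. Hence convexity and Lemma~\ref{lem:mid} give
\begin{align*}
\tfrac12\big(A(y,\zeta)-A(x,\xi)\big)\cdot(\zeta-\xi-z)&\ge F(y,\zeta)-F(y,\omega+\tfrac z2)+F(x,\xi)-F(x,\omega-\tfrac z2)\\
&=\big[F(x,\xi)+F(x,\zeta)-2F(x,\omega)\big]-S+V\ \ge\ cJ-S-|V|,
\end{align*}
where
\begin{align*}
S&=F(x,\omega+\tfrac z2)+F(x,\omega-\tfrac z2)-2F(x,\omega),\\
V&=\big[M(y,\zeta)-M(x,\zeta)\big]-\big[M(y,\omega+\tfrac z2)-M(x,\omega+\tfrac z2)\big].
\end{align*}
Therefore
\begin{equation}\label{cacc0}
c\int Z^mJ\,dx\le\int Z^m(S+|V|)\,dx .
\end{equation}

To estimate $S$, let $\lambda\ge8$ and $K=K(x)=\lambda D/Z(x)$. Then $K\ge8D\ge|z|$. By Lemma~\ref{lem:mid}, the $j$-th term of $S$ is at most $CM_j(x,\rho)|z_j|^2/\rho^2$, where
\[
\max\{2|\omega_j|,|z_j|\}\le\rho:=|\omega_j+\tfrac12z_j|+|\omega_j-\tfrac12z_j|\le2|\omega_j|+|z_j| .
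\]
If $|\omega_j|\le K$, this term is at most $C|z|M_j(x,\rho)/\rho\le C|z|K^{q-1}$. If $|\omega_j|>K$, then $2K\le\rho\le\frac32t_j$, and the term is at most $CM_j(x,t_j)|z|^2/K^2$. Using $|z|\le2\vt D$ we obtain
\begin{equation}\label{S}
S\le C\big(\vt K^q+\lambda^{-2}\vt^2Z^2G\big).
\end{equation}

By \eqref{large}, both $|\zeta_i|$ and $|\omega_i+\frac12z_i|$ are at most $2s_i(T)$. Since $s|x-y|=U\vt$, condition \eqref{gen} gives
\begin{equation}\label{V}
|V|\le CT^{-1/b}\mu\sum_{i=1}^N(U\vt)^{\alpha_i}\le CD\,\vt^{\alpha_0}T^{-1/b}\mu .
\end{equation}
We insert \eqref{S} and \eqref{V} into \eqref{cacc0}, and use $Z\le1$, $\vt\le4\vt^{\alpha_0}$ and $T^{-1/b}\mu\ge1/L$. The result is
\begin{equation}\label{cacc}
\int Z^mJ\,dx\le C\lambda^{-2}\vt^2\int Z^{m+2}G\,dx+C(\lambda)D^q\vt^{\alpha_0}T^{-1/b}\mu\int Z^{m-d}\,dx ,
\end{equation}
where the first constant does not depend on $\lambda$.

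\smallskip\noindent\emph{Step 2. The whole energy.}
We test the equation for $v$ with $vZ^{m+2}$. By \eqref{gradZ} and $|v|\le U$,
\[
\int Z^{m+2}A(x,\xi)\cdot\xi\,dx\le\frac{m+2}{\vt}\int Z^{m+1}\big(|A(x,\xi)\cdot(\zeta-\xi)|+|A(x,\xi)||z|\big)\,dx .
\]
For each $j$, either $|\xi_j|\ge t_j/4$ or $|\zeta_j-\xi_j|\ge t_j/2$. Hence $A(x,\xi)\cdot\xi\ge F(x,\xi)\ge cG-CJ$.

Next, $M_j'(x,|\xi_j|)\le qM_j(x,t_j)/t_j$. By the Cauchy--Schwarz inequality, $|A(x,\xi)\cdot(\zeta-\xi)|\le q(GJ)^{1/2}$. By \eqref{young} with $K=\lambda'D/Z$ and $\lambda'\ge1$,
\[
\vt^{-1}|A(x,\xi)||z|\le CD\sum_{j=0}^N\frac{M_j(x,t_j)}{t_j}\le\frac{C}{\lambda'}ZG+C(\lambda')D^qZ^{1-q}.
\]
We fix $\lambda'$ large and apply Young's inequality to $\vt^{-1}Z^{m+1}(GJ)^{1/2}$. The terms containing $G$ can then be absorbed on the left. After multiplying by $\vt^2\le16$ we get
\begin{equation}\label{whole}
\vt^2\int Z^{m+2}G\,dx\le C\int Z^mJ\,dx+C\vt^2D^q\int Z^{m+2-q}\,dx .
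\end{equation}
Now we substitute \eqref{whole} into \eqref{cacc} and fix $\lambda$ large, depending only on the data. This yields
\begin{equation}\label{Jsmall}
\int Z^mJ\,dx\le CD^q\vt^{\alpha_0}T^{-1/b}\mu\int Z^{m-d}\,dx .
\end{equation}

\smallskip\noindent\emph{Step 3. A Poincar\'e inequality in the direction $e$.}
We have $|\zeta_k-\xi_k|\le t_k\le2s$ and $q\ge2$. So \eqref{doubling} gives
\[
J\ge\mu\Big(\frac{t_k}{2s}\Big)^q\frac{|\zeta_k-\xi_k|^2}{t_k^2}\ge\mu\Big(\frac{|\zeta_k-\xi_k|}{2s}\Big)^q .
\]
Also $h\,\partial_eZ=(\zeta_k-\xi_k-z)\cdot e/s$, and $|z|/s\le\min\{1,2\vt DT^{-1/b}\}$. Hence
\begin{equation}\label{deZ}
|h\,\partial_eZ|^q\le CJ/\mu+C\vt DT^{-1/b}.
\end{equation}
Let $Y=Z^{1+m/q}$. If $Y(x)>0$, then $Y(x+he)=0$ by \eqref{alternate}. Thus $Y(x)\le\int_0^h|\partial_eY(x+\tau e)|\,d\tau$ for almost every $x$, and so $\|Y\|_{L^q}\le h\|\partial_eY\|_{L^q}$. Together with \eqref{Jsmall} and \eqref{deZ}, this gives
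\begin{equation}\label{reverse}
\int Z^{m+q}\,dx\le C\int Z^m|h\,\partial_eZ|^q\,dx\le CE\int Z^{m-d}\,dx,\qquad E:=\vt^{\alpha_0}T^{-1/(2b)}.
\end{equation}
In the last inequality we used $D^q\le T^{1/(2b)}$.

\smallskip\noindent\emph{Step 4. The supremum of $Z$.}
The support of $Z$ lies in a ball of radius $1$. By H\"older's inequality, \eqref{reverse} implies
\[
\int Z^{m+q}\,dx\le CE^{\gamma},\qquad \gamma=\frac{m+q}{d+q}.
\]
By \eqref{gradZ}, the Lipschitz constant of $Z$ is at most $CT^b/\vt$. So $Z\ge\frac12\sup Z$ on a ball of radius $c\,\vt T^{-b}\sup Z$, and
\[
(\sup Z)^{m+q+n}\le C\,(T^b/\vt)^nE^\gamma .
\]
We fix $m$ so large that $\gamma\ge(n+1)/\alpha_0$ and $\gamma\ge2b(nb+1)$. Then
\[
\sup Z_l\le C(\vt_l/T)^{1/(m+q+n)}\qquad\text{for all } l\ge1 .
\]

\smallskip\noindent\emph{Step 5. Summation.}
If $C_0$ is large, the last estimate gives $\sum_{l\ge1}\sup Z_l\le\frac18$. By \eqref{large} we also have $\sum_{l\ge1}h_l\|\nabla\varphi\|_\infty\le16D/s\le\frac18$. Hence \eqref{recursion} gives $\Lambda_l\le\frac14$ for all $l$, and so $w_l\le\frac12$ in $B_r$. Letting $l\to\infty$ we conclude that $\partial_ev\le s/2$ in $B_r$.
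\end{proof}

\begin{coro}\label{coro:apriori}
Let $B_R\Subset\Omega$ with $R\le1$. Let $v\in C^1(B_R)$ be a bounded weak solution of ${\rm div}\,A(x,\nabla v)=0$ in $B_R$, and put $U=1+\|v\|_{L^\infty(B_R)}$. Then $|\nabla v|\le C(U/R)^{2b^2q}$ in $B_{R/2}$.
\end{coro}

\begin{proof}
For $r<R$, let $T(r)$ be the least $T\ge1$ such that $|P_j\nabla v|\le s_j(T)$ in $B_r$ for $j=1,\dots,N$. By \eqref{levels}, $\frac12s_j(T)\le s_j(2^{-1/b}T)$ for $T\ge2$. So Proposition~\ref{prop:key} gives
\[
T(r)\le2^{-1/b}\,T(r')+C_0\Big(\frac{U}{r'-r}\Big)^{2bq}\qquad\text{for }\ \tfrac12R\le r<r'\le\tfrac34R .
\]
The standard iteration lemma~\cite[Lemma~6.1]{Giu} yields $T(R/2)\le C(U/R)^{2bq}$. It remains to use $s_j(T)\le T^b$.
\end{proof}

\subsection{Proof of the Lipschitz regularity}\label{ssec:approx}

Let $u$ be a locally bounded local minimizer, and let $B_{2R}\Subset\Omega$ with $R\le1$. For $\varrho<R$, let $u_\varrho=u*\rho_\varrho$ be the convolution of $u$ with a standard mollifier. In the next lemma, constants may depend on $u$.

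\begin{lem}\label{lem:nogap}
Under $\Cgen$, $\int_{B_R}M(x,\nabla u_\varrho)\,dx\to\int_{B_R}M(x,\nabla u)\,dx$ as $\varrho\to0$.
\end{lem}

\begin{proof}
Fix $x\in B_R$ and $j$, and put $t=|P_j\nabla u_\varrho(x)|$. Since $u$ is bounded, $t\le C/\varrho$. So \eqref{doubling} and \eqref{diag} give
\begin{equation}\label{balance}
M_j(x,t)\le C\Big(1+\inf_{|y-x|<\varrho}M_j(y,t/2)\Big).
\end{equation}
Suppose $t>0$ and let $g=|P_j\nabla u|$. Then $(g*\rho_\varrho)(x)\ge t$, and so $\big((g\mathbf 1_{\{g\ge t/2\}})*\rho_\varrho\big)(x)\ge t/2$. On the set $\{g\ge t/2\}$, convexity gives $M_j(y,g(y))\ge\frac{2g(y)}tM_j(y,t/2)$. Hence the infimum in \eqref{balance} is at most $(M_j(\cdot,g)*\rho_\varrho)(x)$. Summing over $j$,
\[
M(\cdot,\nabla u_\varrho)\le C\big(1+M(\cdot,\nabla u)*\rho_\varrho\big)\qquad\text{in } B_R .
\]
The right-hand side converges in $L^1(B_R)$, and $\nabla u_\varrho\to\nabla u$ almost everywhere. Vitali's theorem completes the proof.
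\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lem:gen} we may assume $\Cgen$. Condition \eqref{index} remains true when $q$ is increased. So, by \eqref{diag} and after replacing $q$ with $q+1$, we may also assume that
\begin{equation}\label{crude}
|M_j(x,t)-M_j(y,t)|\le C|x-y|^{\alpha_0}(1+t)^q\qquad\text{for } x,y\in B_{2R}.
\end{equation}
For $0<\ve\le2^{-q}$ put $\hat t=\sqrt{\ve^2+t^2}$ and
\[
M_j^\ve(x,t)=M_j(x,\hat t)-M_j(x,\ve),\qquad M_0^\ve(t)=\ve\big((1+t^2)^{q/2}-1\big),\qquad F^\ve(x,\xi)=M_0^\ve(|\xi|)+\sum_{j=1}^NM_j^\ve(x,|\xi_j|).
\]
A computation gives
\[
\frac{t(M_j^\ve)''}{(M_j^\ve)'}=1+\frac{t^2}{\hat t^2}\left(\frac{\hat tM_j''(x,\hat t)}{M_j'(x,\hat t)}-1\right)\in[p-1,q-1],
\]
and the same ratio for $M_0^\ve$ lies in $[1,q-1]$. By \eqref{doubling}, $\frac12M_j\le M_j^\ve\le2^qM_j$ for $t\ge1$. Also $\hat t\le2s_j(T)$ whenever $t\le s_j(T)$. Thus the $M_j^\ve$, $j\ge1$, satisfy \eqref{index} and $\Cgen$ with constants independent of $\ve$. Moreover, $F^\ve\ge M-C\ve$, and $F^\ve\to M$ uniformly when $\xi$ stays bounded. By \eqref{crude}, $F^\ve$ satisfies the assumptions of Proposition~\ref{prop:classical} in $B_R$, with $\nu$ depending on $\ve$.

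For each $\varrho$ choose $\ve=\ve(\varrho)\le\varrho$ so small that
\[
\int_{B_R}F^\ve(x,\nabla u_\varrho)\,dx\le\int_{B_R}M(x,\nabla u_\varrho)\,dx+\varrho .
\]
Let $v_\varrho$ minimize $\int_{B_R}F^\ve(x,\nabla v)\,dx$ in $u_\varrho+W^{1,q}_0(B_R)$. It solves the Euler--Lagrange equation and belongs to $C^1(B_R)$. By truncation, $|v_\varrho|\le\|u\|_{L^\infty(B_{2R})}$. Corollary~\ref{coro:apriori} shows that $\|\nabla v_\varrho\|_{L^\infty(B_{R/2})}$ is bounded by the right-hand side of \eqref{estimate}, with $\beta=2b^2q$.

By minimality and Lemma~\ref{lem:nogap},
\[
\limsup_{\varrho\to0}\int_{B_R}M(x,\nabla v_\varrho)\,dx\le\int_{B_R}M(x,\nabla u)\,dx .
\]
We have $M(x,\xi)\ge c|\xi|^p-C$. Hence a subsequence of $v_\varrho$ converges weakly in $W^{1,p}(B_R)$ to some $v\in u+W^{1,p}_0(B_R)$. By lower semicontinuity, the energy of $v$ in $B_R$ does not exceed that of $u$. Since $u$ is a minimizer and $M(x,\cdot)$ is strictly convex, $v=u$. The gradient bound passes to the limit, which proves \eqref{estimate}.
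\end{proof}

\section{Results for weights vanishing to higher order}\label{sec:lip}

In the isotropic case, a weight vanishing to order $\kappa$ excludes Lavrentiev's gap for $q\le p+\kappa$, even when $\kappa>1$; see~\cite{BCDM}. The following condition covers such weights in the anisotropic setting.

\begin{description}
\item[Condition $\Clip$.] There is $\delta\in[0,1)$ such that, for all $j$,
\[
|M_j'(x,t)-M_j'(y,t)|\le L|x-y|(1+t)^\delta M_j'(x,t)\qquad\text{whenever }\ L|x-y|(1+t)^\delta\le1 .
\]
\end{description}

\begin{theo}\label{theo:lip}
The conclusion of Theorem~\ref{theo:main} also holds under \eqref{index} and $\Clip$. In particular, it holds for \eqref{model} with $a_i=d_i^{\kappa_i}$, where $d_i\ge0$ is Lipschitz, $\kappa_i\ge1$, and $q_i<p_i+\kappa_i$ for all $i$.
\end{theo}

\begin{proof}
We first prove Proposition~\ref{prop:key} with
\[
s_j(T)=T,\qquad b=\frac1{1-\delta},\qquad \alpha_0=1,\qquad d=2bq .
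\]
In its proof, \eqref{gen} was used only for \eqref{V}, and Steps 2--5 are valid for any fixed $d\ge q$. So it is enough to derive \eqref{cacc} from \eqref{cacc0} and \eqref{S}. We keep the notation of that proof.

Put $\tau=DT^{-1/b}\le T^{-1/(2b)}$ and $\eta=Lh(1+3T)^\delta\le C\vt\tau$. For large $C_0$ we have $\eta\le\vt/4\le1$. For $j\ge1$, the segment from $\zeta_j$ to $\omega_j+\frac12z_j$ lies in the ball of radius $t_j+|z_j|\le3T$ about the origin. By $\Clip$ and \eqref{doubling}, the $j$-th term of $V$ has absolute value at most
\[
q\,\eta\,M_j(x,t_j+|z_j|)\,\frac{|\zeta_j-\xi_j|+|z_j|}{t_j+|z_j|}.
\]
If $t_j\le K$, this is at most $C\vt K^q$. If $t_j>K$, it is at most $C\eta M_j(x,t_j)\big(|\zeta_j-\xi_j|/t_j+|z|/K\big)$. By Young's inequality,
\[
|V|\le\tfrac c2J+C\vt^2\tau^2G+C\big(\vt K^q+\lambda^{-2}\vt^2Z^2G\big),
\]
with $c$ as in \eqref{cacc0}. The first term is absorbed, and the last one is the same as in \eqref{S}.

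It remains to treat the middle term. Where $Z\ge\lambda\tau$, we have $\tau^2G\le\lambda^{-2}Z^2G$. Where $Z<\lambda\tau$, we use $G\le CT^q$ and $\tau^d\le T^{-q}$ to get
\[
\tau^2G\le CT^q(\lambda\tau/Z)^d\le C\lambda^dZ^{-d}.
\]
This proves \eqref{cacc}, and with it Proposition~\ref{prop:key} and Corollary~\ref{coro:apriori}.

Now we check the argument of Section~\ref{ssec:approx}. Integrating $\Clip$ in $t$ gives
\[
|M_j(x,t)-M_j(y,t)|\le L|x-y|(1+t)^\delta M_j(x,t)\qquad\text{whenever }\ L|x-y|(1+t)^\delta\le1 .
\]
Since $\delta<1$, this implies \eqref{balance} for small $\varrho$. It also implies \eqref{crude} after $q$ is replaced by $q+1$; when $L|x-y|(1+t)^\delta>1$, that bound follows from \eqref{doubling}. Finally, $(M_j^\ve)'(x,t)=M_j'(x,\hat t)\,t/\hat t$ and $1+\hat t\le2(1+t)$. So the $M_j^\ve$ satisfy $\Clip$ with $2L$ in place of $L$. The rest of the proof is unchanged. The model case is verified in the Appendix.
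\end{proof}

\section{Sharpness}\label{sec:sharp}

The following is the orthotropic form of the checkerboard example of Zhikov~\cite{Zh} and of Esposito, Leonetti and Mingione~\cite{ELM}. We include the short argument.

\begin{prop}\label{prop:sharp}
Let $n\ge2$, $\alpha>0$ and $1<p_*<2<2+\alpha<q_*$. Let $p_3,\dots,p_n>1$ be arbitrary, and put $a(x)=(|x_2|-|x_1|)_+^\alpha$. Then the integrand
\[
\sum_{i=1}^2\big(|\xi_i|^{p_*}+a(x)|\xi_i|^{q_*}\big)+\sum_{i=3}^n|\xi_i|^{p_i}
\]
has a bounded discontinuous local minimizer in $(-1,1)^n$.
\end{prop}

The difference $q_*-p_*$ can be taken arbitrarily close to $\alpha$. So neither $\alpha_i$ in \eqref{range} nor $\kappa_i$ in Theorem~\ref{theo:lip} can be replaced by a larger number. We do not claim optimality for each fixed choice of the $p_i$. For instance, in the isotropic case a wider range is available when $p>n$; see~\cite{BDS,HO26}.

\begin{proof}
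By Fubini's theorem, a local minimizer for $n=2$ remains one when it is regarded as a function of $n$ variables. So let $n=2$ and $Q=(-1,1)^2$. The function $g=x_2/\max\{|x_1|,|x_2|\}$ belongs to $W^{1,p_*}(Q)$, and $\nabla g=0$ where $a>0$. Let $u$ be the minimizer in $\lambda g+W^{1,p_*}_0(Q)$. Then $|u|\le\lambda$, and the energy of $u$ is at most $C\lambda^{p_*}$.

Suppose that $u$ is continuous at $0$. For almost every $\tau\in(-\frac12,\frac12)$, the function $t\mapsto u(\tau t,t)$ is absolutely continuous away from $t=0$ and equals $\pm\lambda$ at $t=\pm1$. By continuity at $0$, we get $\lambda\le\int_{-1}^1|\nabla u(\tau t,t)|\,dt$. Integrate in $\tau$ and put $\Gamma=Q\cap\{|x_1|<|x_2|/2\}$. On $\Gamma$ we have $a\ge(|x_2|/2)^\alpha$, and so
\[
\lambda\le\int_\Gamma\frac{|\nabla u|}{|x_2|}\,dx\le C\left(\int_\Gamma a|\nabla u|^{q_*}\,dx\right)^{\frac1{q_*}}\left(\int_\Gamma|x_2|^{-\frac{q_*+\alpha}{q_*-1}}\,dx\right)^{1-\frac1{q_*}}.
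\]
The last integral is finite because $q_*>2+\alpha$. Hence $\lambda^{q_*}\le C\lambda^{p_*}$, which is false for large $\lambda$.
\end{proof}

\section*{Appendix}

We verify the assumptions in the examples. The conclusions of Corollary~\ref{coro:ex} are local, so we may replace $\Omega$ by a small ball. The bounds on $tM_j''/M_j'$ in \eqref{index} are preserved under sums with nonnegative coefficients. Hence \eqref{index} holds in all cases.

\medskip\noindent{\bf Examples for $\Ccom$.} In case (i) take $\delta=0$. In case (v) the condition is immediate.

Case (ii) is contained in (iv). For (iv), choose $\eta>0$ and a ball so small that
\[
\delta:=\max_i\big(\sup q_i-\inf p_i\big)+\eta<\alpha
\]
on this ball. We have $|t^{r}-t^{r'}|\le C|r-r'|(1+t^{\max\{r,r'\}+\eta})$ for $r,r'\ge1$, and $M_i^-(t)\ge t^{\inf p_i}$ for $t\ge1$. These give $\Ccom$.

For (vi), let $P_i$ be the projection onto $\R e_i$. The verifications do not depend on the projections.

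\medskip\noindent{\bf Example for $\Cpow$.} In case (iii) only \eqref{coupling} needs a proof. By \eqref{range} we may order the indices so that both $p_i$ and $\alpha_i$ are nondecreasing. Put
\[
\sigma_1=1,\qquad \sigma_{j+1}=\sigma_j\,\frac{p_j+\alpha_j}{p_{j+1}+\alpha_j}.
\]
The function $\alpha\mapsto(p_j+\alpha)/(p_{j+1}+\alpha)$ is nondecreasing. So, for fixed $i$, the sequence $j\mapsto\sigma_j(p_j+\alpha_i)$ is nonincreasing for $j\le i$ and nondecreasing for $j\ge i$. Therefore
\[
\sigma_iq_i<\sigma_i(p_i+\alpha_i)\le\sigma_k(p_k+\alpha_i)\qquad\text{for all } k .
\]

\medskip\noindent{\bf Example for $\Clip$.} Let $M_i(x,t)=t^{p_i}+d_i(x)^{\kappa_i}t^{q_i}$. Put $\delta_i=(q_i-p_i)/\kappa_i<1$ and $\delta=\max_i\delta_i$. If $|x-y|(1+t)^\delta\le1$, then
\begin{align*}
|d_i(x)^{\kappa_i}-d_i(y)^{\kappa_i}|\,t^{q_i-p_i}&\le C|x-y|t^{\delta_i}\big(d_i(x)t^{\delta_i}+|x-y|t^{\delta_i}\big)^{\kappa_i-1}\\
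&\le C|x-y|(1+t)^\delta\big(1+d_i(x)^{\kappa_i}t^{q_i-p_i}\big).
\end{align*}
Multiplying by $q_it^{p_i-1}$ gives $\Clip$.

\end{document}
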